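```latex
\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\eps}{\varepsilon}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\err}{\operatorname{err}}
\newcommand{\Maj}{\operatorname{Maj}}
\newcommand{\pmo}{\{\pm1\}}

\title{Bounded Independence for Read-Once Computation:\\
Monotone Programs and Recursive Majority}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bounded independence is one of the most basic forms of pseudorandomness. We know
roughly how much of it is needed to fool a single majority gate, but much less
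about what happens when gates are composed. We study this question for
computations that read each input bit once.

Firstly, we settle it for monotone functions computed by read-once branching
programs. For programs of length $n$ and width $w\ge n^2$, and for $k\le n/24$,
the worst-case error of a $k$-wise independent distribution is
$\Theta(\min\{1,\sqrt n\log w/k\})$. The bound is tight up to an absolute
constant in all three parameters. The same method shows that
$O(\sqrt n\log n/\eps)$-wise independence $\eps$-fools every read-once formula
of threshold gates, whatever its depth, fan-in and weights. This matches the
lower bound for a majority of majorities up to the logarithm. For read-once
De Morgan formulas it lowers the exponent from $1/2$ to $0.306$.

Secondly, we show that a read-once formula over arbitrary gates of bounded fan-in
is fooled as soon as its subformulas have small Fourier tails. In particular,
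$O(1.5^h\log(1/\eps))$-wise independence fools recursive ternary majority of
height $h$, where uniform polynomial approximation gives $2^h$ in place of
$1.5^h$. For this particular function we do not determine the exponent: our
lower bound is $\Omega(1.5^{h/2})$.
\end{abstract}

\section{Introduction}

A random string $X\in\pmo^n$ is \emph{$k$-wise independent} if any $k$ of its
coordinates are uniformly distributed. Such strings can be sampled from few random
bits, and many tests cannot tell them from a uniform string $U$. Examples include
DNF formulas \cite{Baz09}, small-depth circuits \cite{Bra10,Tal17} and halfspaces
\cite{BGP12,DGJ10}. For $f:\pmo^n\to\pmo$ we write
\[
\err_k(f)=\max_X\,|\E f(X)-\E f(U)|,\qquad
K(f,\eps)=\min\{k:\err_k(f)\le\eps\},
\]
where the maximum is over all $k$-wise independent $X$.

By linear programming duality, bounding $\err_k(f)$ amounts to trapping $f$ between
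two polynomials of degree $k$ that are close on average \cite{Baz09,BGP12}. This
notion of approximation lies between approximation in mean and uniform
approximation, and it behaves badly under composition. Majority is fooled by
constant independence, but a majority of $\sqrt n$ majorities on $\sqrt n$ bits
each needs independence $\Omega(\sqrt n)$ \cite{BGP12}. Uniform approximation
does compose, but it is wasteful, since already majority needs linear degree
\cite{Pat92}.

In this work we give two ways to handle composition when each variable is read only
once. The first uses monotonicity and gives a tight answer for branching
programs. The second applies to arbitrary gates of bounded fan-in.

\subsection{Fooling Monotone Branching Programs}

A \emph{read-once branching program} of width $w$ reads its $n$ input bits in some
fixed order and holds one of $w$ states between consecutive reads. Width two is
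enough to compute parity, so bounded independence cannot fool these programs in
general. It is natural to exclude parity by requiring the function computed to be
monotone. We place no monotonicity condition on the program itself. Polynomial
width is then enough for majority and for every read-once composition of
majorities, while width $2^n$ allows every monotone function.

\begin{question}\label{q:programs}
How much independence is needed to fool every monotone function that has a
read-once branching program of width $w$?
\end{question}

\subsubsection{Our Results}

We answer Question~\ref{q:programs} up to a constant factor for all $w\ge n^2$.

\begin{theorem}\label{thm:programs}
Let $n$ be sufficiently large, $w\ge n^2$ and $1\le k\le n/24$. The maximum of
$\err_k(f)$, over monotone $f:\pmo^n\to\pmo$ computed by read-once branching
programs of width $w$, is
\[
\Theta\left(\min\left\{1,\ \frac{\sqrt n\,\log w}{k}\right\}\right).
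\]
The implied constants are absolute.
\end{theorem}

Thus, for $\eps$ below an absolute constant, independence of order
$\min\{n,\sqrt n\log w/\eps\}$ is necessary and sufficient. At polynomial width
the answer is $\Theta(\sqrt n\log n)$ for constant $\eps$, and the logarithm
cannot be removed. Linear independence becomes necessary at width
$2^{\Theta(\sqrt n)}$.

The upper bound uses only a weak consequence of small width, and so it extends to
gates with arbitrary real weights. A \emph{read-once threshold formula} is a tree
whose leaves are distinct variables and whose gates, each of fan-in at least two,
have the form $\sgn(a\cdot y-\theta)$.\footnote{We set $\sgn(0)=1$ and read $+1$
as true. Negations can be absorbed into the weights.}

\begin{theorem}\label{thm:threshold}
Every read-once threshold formula $f$ with at most $n$ leaves satisfies
$\err_k(f)=O(\sqrt n\log n/k)$. For $1\le k\le n-2$, some such formula of depth at
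most two has $\err_k(f)=\Omega(\min\{1,\sqrt n/k\})$.
\end{theorem}

The example in the second sentence is the majority of majorities from
\cite{BGP12}. The new part is that neither depth nor weights can make matters
worse by more than a logarithm. With AND and OR gates only, the exponent drops.

\begin{theorem}\label{thm:demorgan}
Let $\alpha=\log_2(\sqrt5-1)<0.306$. Every read-once De Morgan formula $f$ with at
most $n$ leaves satisfies $\err_k(f)=O(n^{\alpha}\log n/k)$.
\end{theorem}

All three upper bounds follow from one comparison (Theorem~\ref{thm:compare}).
For a monotone program, replacing full independence by $k$-wise independence does
no more than shifting the bias of every bit by $O(\log(nw)/k)$. To see why, turn
each bit of $X$ on with a small probability. This can only increase a monotone
function. It also injects noise, and bounded independence with noise fools
read-once programs. The lower bound reverses the idea. We build a monotone
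function that receives exactly such a shift on typical inputs, and loses it on the
support of a $k$-wise independent distribution.

\subsubsection{Related Work}

Benjamini, Gurel-Gurevich and Peled \cite{BGP12} initiated the systematic study
of $K(f,\eps)$ for monotone functions such as majority, its iterates, tribes and
percolation crossings. Halfspaces are fooled by $\tilde O(1/\eps^2)$-wise
independence \cite{DGJ10}. The bounds for functions of several halfspaces
\cite{GOWZ10} grow polynomially with their number. Very recently, Diakonikolas and
Kane \cite{DK26} obtained near-optimal bounds for polynomial threshold functions
in Gaussian space. We know of no earlier upper bound of order $n^{1/2+o(1)}$ for
the classes in Theorems~\ref{thm:programs} and~\ref{thm:threshold}. For De Morgan
formulas, the best earlier bound that we know is $O(\sqrt n)$ at constant error.
It comes from the uniform approximations supplied by quantum query algorithms
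\cite{BBC01,Rei11}.

Haramaty, Lee and Viola \cite{HLV18} discovered that bounded independence becomes
much stronger after noise is added. Forbes and Kelley \cite{FK18} extended this to
read-once branching programs. We use their decomposition of a Fourier expansion
according to the $k$th variable of each monomial, adapted to a biased basis. What
we add is that monotonicity allows the noise to be removed again, and that the
resulting bound is optimal. The ``monotone branching programs'' of
\cite{MZ13,DMRTV21} are a different class, defined by an ordering of the states.

\subsection{Fooling Recursive Formulas}

Fix $g:\pmo^r\to\pmo$ with $\E g(U)=0$. Let $g_0$ be a single variable, and let
$g_h$ apply $g$ to $r$ copies of $g_{h-1}$ on disjoint variables. The best-known
example is recursive ternary majority. Its noise sensitivity is governed by
$I^h$, where $I=\sum_S|S|\hat g(S)^2$ is the total influence of $g$
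\cite{MO03}. For ternary majority $I=3/2$. On the other hand, the degree of the
uniform approximations obtained from quantum algorithms grows like $2^h$
\cite{RS12,BBC01}.

\begin{question}
Does independence of order $I^h$ suffice to fool $g_h$?
\end{question}

\subsubsection{Our Results}

We show that it does, with no monotonicity assumption and no logarithmic loss in
the number of variables.

\begin{theorem}\label{thm:recursive}
Suppose that $\E g(U)=0$ and $I>1$. There are $c_g,C_g>0$ such that, for all $h\ge1$
and $0<\eps\le1/4$,
\[
c_g\,I^{h/2}\le K(g_h,\eps)\le C_g\,I^h\log(1/\eps).
\]
\end{theorem}

For ternary majority on $n=3^h$ bits, this lowers the exponent of $n$ in the upper
bound from $\log_32\approx0.631$ to $\log_31.5\approx0.369$. The upper bound is
attained when $g$ is parity. For majority, a quadratic gap remains between our
two bounds.

The proof truncates the Fourier expansion of every subformula at the same degree.
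At each gate, the failure of these truncations to obey the gate's rule is itself a
low-degree polynomial. Its second moment is therefore the same under $X$ as under
$U$. Wherever all of these polynomials are small, the truncation at the root has
the correct value. The idea of certifying an approximation gate by gate is
reminiscent of Braverman's error detector \cite{Bra10}, although here the
certificate is a polynomial and not a circuit.

\section{Fooling Monotone Branching Programs}

We first prove the comparison with biased bits, which gives the upper bound in
Theorem~\ref{thm:programs}. We then construct the matching example, and finally
turn to formulas.

\subsection{Background}

We use standard Fourier analysis on the cube \cite{OD14}. Write
$x_S=\prod_{i\in S}x_i$. A string $X$ is $k$-wise independent exactly when
$\E X_S=0$ for $1\le|S|\le k$. Equivalently, $\E P(X)=\E P(U)$ for every polynomial
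$P$ of degree at most $k$.

We identify a function on the cube with its multilinear extension. For
$z\in[-1,1]^n$, the value $f(z)$ is the expectation of $f$ on independent bits with
means $z_i$. Hence the extension of a monotone function is nondecreasing in each
coordinate on $[-1,1]^n$. Put
\[
M_f(\delta)=f(\delta,\dots,\delta),\qquad\text{so that}\qquad M_f(0)=\E f(U).
\]
When every bit has mean $\delta\in(-1,1)$, the functions
$\phi_S(y)=\prod_{i\in S}\frac{y_i-\delta}{\sqrt{1-\delta^2}}$ form an orthonormal
basis. If $f=\sum_Sc_S\phi_S$ is $\pm1$-valued, then $c_\emptyset=M_f(\delta)$.
By Cauchy--Schwarz and Parseval,
\begin{equation}\label{eq:slope}
|M_f'(\delta)|=\frac{|\sum_ic_{\{i\}}|}{\sqrt{1-\delta^2}}\le2\sqrt n
\qquad\text{for }|\delta|\le1/2.
\end{equation}

The only property of branching programs that we need is the following.

\begin{definition}
For a real function $F(x,y)$ on a product of finite sets, $\gamma_2(F)$ is the least
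$\gamma$ for which $F(x,y)=\langle u(x),v(y)\rangle$ with Euclidean vectors
satisfying $|u(x)|\le1$ and $|v(y)|\le\gamma$ for all $x,y$. A function $f$ on
$\pmo^n$ has \emph{cut norm at most $\gamma$} if, for some ordering of its
variables, $\gamma_2\big(f(x_{\le i},x_{>i})\big)\le\gamma$ for every $i$.
\end{definition}

A program of width $w$ has cut norm at most $\sqrt w$. Indeed, let $u(x_{\le i})$ be
the basis vector of the state reached after $i$ steps, and let $v(x_{>i})$ list the
outputs obtained from each of the $w$ states.

\subsection{Comparison with Biased Bits}

\begin{theorem}\label{thm:compare}
Let $f:\pmo^n\to\pmo$ be monotone with cut norm at most $\gamma$. Let $k\ge1$, and
let $X$ be $2k$-wise independent. Then for every $\delta\in(0,1)$,
\[
M_f(-\delta)-n\gamma e^{-\delta k}\le\E f(X)\le M_f(\delta)+n\gamma e^{-\delta k}.
\]
\end{theorem}

\begin{proof}
It suffices to prove the upper bound, since the lower bound is the upper bound for
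the function $-f(-x)$ and the string $-X$. Number the variables in the order given
by the definition of cut norm.

Let $z(x)$ have coordinates $z_i=\delta+(1-\delta)x_i$, and put $F(x)=f(z(x))$.
Since $x_i\le z_i\le1$, monotonicity gives $f\le F$ on the cube. Expand
$f=\sum_Sc_S\phi_S$ in the $\delta$-biased basis. We have
$\phi_S(z(x))=\rho^{|S|}x_S$, where
\[
\rho=\sqrt{\frac{1-\delta}{1+\delta}}\le e^{-\delta}.
\]
Following \cite{FK18}, group the sets of size at least $k$ by their $k$th smallest
element:
\[
F(x)=\sum_{|S|<k}c_S\rho^{|S|}x_S+\sum_{i=1}^nF_i(x),\qquad
F_i(x)=\sum_{\substack{S\,:\ i\in S\\|S\cap[i]|=k}}c_S\rho^{|S|}x_S.
\]
Under $X$, the first sum has expectation $c_\emptyset=M_f(\delta)$.

Fix $i$ and write $f=\langle u(x_{\le i}),v(x_{>i})\rangle$ with $|u|\le1$ and
$|v|\le\gamma$. Let $u_S$ and $v_T$ be the vector-valued coefficients of $u$ and $v$
in the biased basis. Then $c_{S\cup T}=\langle u_S,v_T\rangle$ for $S\subseteq[i]$
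and $T\subseteq[n]\setminus[i]$. Therefore $F_i=\rho^k\langle A,B\rangle$, where
\[
A(x)=\sum_{\substack{S\subseteq[i]\\i\in S,\ |S|=k}}u_S\,x_S,\qquad
B(x)=\sum_Tv_T\,\rho^{|T|}x_T=v\big(z(x)_{>i}\big).
\]
The vector $B(x)$ is a convex combination of values of $v$, so $|B(x)|\le\gamma$
everywhere. The polynomial $|A|^2$ has degree at most $2k$. Hence
\[
\E|A(X)|^2=\E|A(U)|^2\le\sum_S|u_S|^2\le1,
\]
where the last step is Parseval's identity in the biased basis. It follows that
$\E|F_i(X)|\le\gamma\rho^k$. Summing over $i$ gives
$\E f(X)\le\E F(X)\le M_f(\delta)+n\gamma e^{-\delta k}$.
\end{proof}

\begin{corollary}\label{cor:upper}
Let $n\ge2$, and let $f:\pmo^n\to\pmo$ be monotone with cut norm at most $\gamma$.
Suppose that $M_f'\le\beta$ on $[-1/2,1/2]$, where $\beta\ge1$. Then for all $k\ge1$,
\[
\err_k(f)\le\frac{24\,\beta\ln(n\gamma)}{k}.
\]
\end{corollary}

\begin{proof}
Note that $\gamma\ge1$, because $|f|=1$. We may assume that $k<n$, as otherwise the
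error is zero. We may also assume that $k>12\ln(n\gamma)$, as otherwise the bound
is at least $2$. Put $k'=\lfloor k/2\rfloor\ge k/3$ and
$\delta=\ln(n^2\gamma)/k'$. Then $\delta\le6\ln(n\gamma)/k<1/2$.
Theorem~\ref{thm:compare}, applied with $k'$, gives
$\err_k(f)\le\beta\delta+1/n$, which is at most the stated bound.
\end{proof}

For a program of width $w\ge n^2$, take $\gamma=\sqrt w$ and, by~\eqref{eq:slope},
$\beta=2\sqrt n$. This gives $\err_k(f)\le48\sqrt n\ln w/k$. Together with the
trivial bound $\err_k(f)\le2$, it proves the upper bound in
Theorem~\ref{thm:programs}.

\subsection{The Lower Bound}

Our function is majority with a bonus. We divide the variables into groups, and
the bonus measures how far the parities of the groups are from a linear code. A
single bit changes this distance by at most one, so the function stays monotone.
On a uniform input the bonus is large, but a $k$-wise independent input can avoid
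it entirely.

\begin{lemma}\label{lem:code}
For every $L\ge20$ there is a linear code $\mathcal C\subseteq\mathbb F_2^L$ such that
\begin{enumerate}
\item every nonzero word of $\mathcal C^\perp$ has weight greater than $L/10$, and
\item a uniform word has distance greater than $L/50$ from $\mathcal C$ with
probability at least $3/4$.
\end{enumerate}
\end{lemma}

\begin{proof}
A Hamming ball of radius $\eta L$, with $\eta\le1/2$, contains at most
$2^{H(\eta)L}$ words, where $H$ is the binary entropy. We have $H(1/10)<0.47$ and
$H(1/50)<0.15$. Put $R=\lceil L/4\rceil$. Since $R+0.47L<L$, the greedy
Gilbert--Varshamov construction gives a subspace of dimension $R$ with minimum
weight greater than $L/10$. Take this subspace as $\mathcal C^\perp$. Then
$\mathcal C$ has density $2^{-R}$. The words within distance $L/50$ of it have
density at most $2^{-R+0.15L}\le2^{-L/10}\le1/4$.
\end{proof}

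\begin{proof}[Proof of the lower bound in Theorem~\ref{thm:programs}]
Since $\err_k$ is nonincreasing in $k$, we may assume that $k\ge20$. Put
\[
L=\min\{k,\lfloor\tfrac13\log_2w\rfloor\},\qquad
t=\lfloor n/(24k)\rfloor\ge n/(48k),
\]
and let $m$ be the least even integer with $m\ge10k/L$. For large $n$ we have
$L\ge20$. Also $mL\le10k+2L\le12k$.

\medskip\noindent\emph{The function.}
Discard one variable if necessary, so that an odd number remain. Choose $t$
disjoint \emph{blocks} of variables, each consisting of $L$ \emph{groups} of $m$
variables. The blocks use at most $n/2$ variables, and we call the others
\emph{free}. Each block determines a word in $\mathbb F_2^L$, which records the
groups whose product is $-1$. Let $D(x)$ be the sum, over the blocks, of the
distance from this word to the code of Lemma~\ref{lem:code}. Define
\[
S(x)=\sum_ix_i,\qquad f(x)=\sgn\big(S(x)+2D(x)\big).
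\]
Raising one bit increases $S$ by $2$ and changes $D$ by at most $1$. Hence $f$ is
monotone.

A program can compute $f$ by reading the blocks one at a time. It stores the
partial word of the current block and the running value of $S+2D$. Since
$D\le tL\le n/4$, this takes at most $3n\cdot2^L\le3n\,w^{1/3}\le w$ states.

\medskip\noindent\emph{The distribution.}
Let $X$ be uniform conditioned on the word of every block lying in $\mathcal C$. The
density of $X$ is a product over the blocks. Each factor is a sum of monomials,
one for each $a\in\mathcal C^\perp$, namely the product of the variables in the
groups selected by $a$. Every nonconstant monomial has degree greater than
$mL/10\ge k$. Thus $X$ is $k$-wise independent.

Because $m$ is even, $X$ and $-X$ have the same distribution. Moreover $D(X)=0$ and
$S(X)$ is odd. Therefore $\E f(X)=0$.

\medskip\noindent\emph{The uniform expectation.}
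From now on the input is uniform. Since $\E\sgn(S)=0$,
\[
\E f(U)=2\,\PP\big[S\in\{-1,-3,\dots,-2D+1\}\big].
\]
Write $S=S_1+S_2$, where $S_1$ sums the block variables and $S_2$ sums the free ones.
By Lemma~\ref{lem:code} and Markov's inequality, with probability at least $1/2$ at
least half of the blocks have distance greater than $L/50$. In that case
$D\ge tL/100$. By Chebyshev's inequality, $|S_1|\le2\sqrt n$ with probability at
least $7/8$. So both events hold with probability at least $3/8$.

Fix values of the block variables for which both hold. The first
$\min\{D,\lfloor\sqrt n\rfloor\}$ target values of $S$ correspond to odd values of
$S_2$ of absolute value at most $4\sqrt n$. The number of free variables is odd and
lies between $n/2-1$ and $n$. By Stirling's formula, each of these values has
probability $\Omega(1/\sqrt n)$. Consequently
\[
\E f(U)=\Omega\left(\min\left\{1,\frac{tL}{\sqrt n}\right\}\right)
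=\Omega\left(\min\left\{1,\frac{\sqrt n\,L}{k}\right\}\right).
\]
If $L=k$, this is $\Omega(1)$. Otherwise $L=\Omega(\log w)$. In both cases we obtain
the claimed bound.
\end{proof}

\subsection{Extending the Bounds to Formulas}

With arbitrary real weights, the natural program for a threshold formula can have
exponential width. Its cut norm is nevertheless small. The following lemma is
proved in the appendix.

\begin{lemma}\label{lem:cut}
A read-once threshold formula with $n$ leaves has cut norm at most $3n^3$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:threshold}]
By pushing negations down to the leaves, we can make every weight nonnegative.
Each variable occurs once, and negating a variable preserves $k$-wise
independence. So we may assume that $f$ is monotone. The upper bound now follows
from Corollary~\ref{cor:upper}, Lemma~\ref{lem:cut} and~\eqref{eq:slope}.

For the lower bound, recall two standard facts about majority on an odd number $m$
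of bits \cite[Chapter 5]{OD14}. With $b_m=2^{1-m}\binom{m-1}{(m-1)/2}\ge1/(2\sqrt m)$,
\[
|\widehat{\Maj_m}([m])|=b_m,\qquad
M'_{\Maj_m}(\delta)=m\,b_m\,(1-\delta^2)^{(m-1)/2}.
\]
Integrating the second formula gives
$M_{\Maj_m}(\delta)=\Omega(\min\{1,\delta\sqrt m\})$ for $\delta\in[0,1]$.

Let $m\le3k$ be the least odd integer greater than $k$. Let $t\ge n/(3m)$ be the
largest odd integer not exceeding $n/m$. Let $f$ apply $\Maj_t$ to $t$ copies of
$\Maj_m$, so that $\E f(U)=0$. Sample the $t$ blocks independently, each uniform
subject to its product being the sign of $\widehat{\Maj_m}([m])$. The resulting
string $X$ is $k$-wise independent, and each inner majority has mean $b_m$. Hence
\[
\E f(X)=M_{\Maj_t}(b_m)=\Omega\big(\min\{1,\sqrt{t/m}\}\big)
=\Omega\big(\min\{1,\sqrt n/k\}\big).\qedhere
\]
\end{proof}

For De Morgan formulas we replace~\eqref{eq:slope} by Boppana's bound on
amplification.

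\begin{theorem}[\cite{Bop89}]\label{thm:boppana}
Let $A(p)$ be the acceptance probability of a read-once AND/OR formula with $n$
unnegated leaves, when each leaf is true independently with probability $p$. Then,
with $\alpha=\log_2(\sqrt5-1)$ and $H$ the binary entropy,
\[
A'(p)\le n^\alpha\,\frac{H(A(p))}{H(p)}\qquad\text{for }0<p<1.
\]
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:demorgan}]
As before, we may assume that no leaf is negated. We have
$M_f'(\delta)=A'((1+\delta)/2)$. By Theorem~\ref{thm:boppana}, this is at most
$2n^\alpha$ for $|\delta|\le1/2$. AND and OR are threshold gates, so
Lemma~\ref{lem:cut} and Corollary~\ref{cor:upper} apply.
\end{proof}

\section{Fooling Recursive Formulas}

The proof of Theorem~\ref{thm:recursive} has three parts.
\begin{itemize}
\item[\S\ref{sec:gates}] We bound the error for any read-once formula by the sum of
the Fourier tails of its subformulas.
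\item[\S\ref{sec:tails}] We estimate these tails for $g_h$. They shrink doubly
exponentially with the distance from the root, which outweighs the number of gates.
\item[\S\ref{sec:markov}] We obtain the lower bound from duality and Markov's
inequality for polynomials.
\end{itemize}
Throughout this section, $\|\cdot\|_2$ refers to the uniform distribution.

\subsection{From Fourier Tails to Bounded Independence}\label{sec:gates}

\begin{theorem}\label{thm:gates}
Let $f$ be computed by a read-once formula whose gates are arbitrary Boolean
functions of at most $r$ inputs. Let $f_v$ be the function computed at the node $v$.
Fix an integer $d\ge1$, and put $\tau_v^2=\sum_{|S|>d}\hat f_v(S)^2$. Then
\[
\err_{2rd}(f)\le8\cdot2^{r/2}\sum_v\tau_v.
\]
\end{theorem}

\begin{proof}
Let $R_v$ be the part of $f_v$ of degree at most $d$. Then $\|R_v\|_2\le1$ and
$\|R_v-f_v\|_2=\tau_v$, and $R_v=f_v$ at the leaves. Suppose that the gate $v$
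applies the function $G$ to its children $u_1,\dots,u_s$. Define its \emph{defect}
\[
D_v=G(R_{u_1},\dots,R_{u_s})-R_v,
\]
using the multilinear extension of $G$. This is a polynomial of degree at most $rd$.

\medskip\noindent\emph{The defects are small on average.}
In $G(f_{u_1},\dots,f_{u_s})=f_v$, replace the arguments by the $R_{u_i}$ one at a
time. The $i$th replacement changes the value by
\[
(R_{u_i}-f_{u_i})\sum_{S\ni i}\hat G(S)\prod_{j\in S\setminus\{i\}}Y_j,
\qquad Y_j\in\{R_{u_j},f_{u_j}\}.
\]
Different children depend on disjoint variables, so the norm of each product is
the product of the norms. The change therefore has norm at most
$\tau_{u_i}\sum_S|\hat G(S)|\le2^{r/2}\tau_{u_i}$. It follows that
$\|D_v\|_2\le\tau_v+2^{r/2}\sum_i\tau_{u_i}$, and so
\[
\sum_v\|D_v\|_2\le\sigma:=2\cdot2^{r/2}\sum_v\tau_v.
\]
Let $X$ be $2rd$-wise independent, and put $Z=\sum_v|D_v|$. Each $D_v^2$ has degree
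at most $2rd$, so $\E D_v(X)^2=\|D_v\|_2^2$. The triangle inequality gives
$\E Z(X)^2\le\sigma^2$.

\medskip\noindent\emph{Small defects force a correct value.}
At a point $y\in\pmo^s$, every mixed partial derivative of $G$ is a signed average
of values of $G$, and so has absolute value at most $1$. Taylor's formula for a
multilinear polynomial then gives
\[
|G(z)-G(y)|\le\prod_{i=1}^s(1+|z_i-y_i|)-1\qquad\text{for all }z\in\R^s.
\]
Put $\Delta_v=|R_v-f_v|$. At every point of the cube,
\[
1+\Delta_v\le|D_v|+\prod_i(1+\Delta_{u_i})\le(1+|D_v|)\prod_i(1+\Delta_{u_i}).
\]
Let $R$ and $\Delta$ denote $R_v$ and $\Delta_v$ at the root. By induction over the
tree, $1+\Delta\le\prod_v(1+|D_v|)\le e^Z$. In particular, $\Delta\le2Z$ wherever
$Z\le1$.

\medskip\noindent\emph{Conclusion.}
We have $\E R(X)^2=\|R\|_2^2\le1$, so $\E\Delta(X)^2\le4$. By Cauchy--Schwarz,
\[
\E\Delta(X)\le2\,\E Z(X)+2\,\PP[Z(X)>1]^{1/2}\le4\sigma.
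\]
Finally, $\E R(X)=\E R(U)=\E f(U)$. Hence $|\E f(X)-\E f(U)|\le4\sigma$.
\end{proof}

\subsection{The Upper Bound}\label{sec:tails}

Put $\Phi(z)=\sum_S\hat g(S)^2z^{|S|}$. This is the generating function of a random
variable with values in $\{1,\dots,r\}$ and mean $I$. Each $g_j$ has mean zero. So
products of its copies over different sets of blocks have disjoint Fourier
supports, and induction gives
\begin{equation}\label{eq:iterate}
\sum_S\hat g_j(S)^2z^{|S|}=\Phi^{\circ j}(z),
\end{equation}
the $j$th iterate of $\Phi$. For the rest of the section let $a=(I-1)/r^2$. Note that
$0<a\le1/4$.

\begin{lemma}\label{lem:tail}
For all $j,d\ge0$, we have $\sum_{|S|>d}\hat g_j(S)^2\le2\exp(-ad/I^j)$.
\end{lemma}

\begin{proof}
Set $s_0=aI^{-j}$ and $s_{i+1}=\ln\Phi(e^{s_i})$. By Hoeffding's lemma,
\[
s_{i+1}\le Is_i+r^2s_i^2/8\le Is_i\exp(r^2s_i/8).
\]
We claim that $s_i\le2aI^{i-j}$ for $0\le i\le j$. If this holds for all smaller
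indices, then $\sum_{l<i}s_l\le2a/(I-1)=2/r^2$. Hence $s_i\le aI^{i-j}e^{1/4}$,
which proves the claim. By~\eqref{eq:iterate},
\[
\sum_S\hat g_j(S)^2e^{s_0|S|}=e^{s_j}\le e^{1/2}<2,
\]
and the lemma follows.
\end{proof}

\begin{proof}[Proof of the upper bound in Theorem~\ref{thm:recursive}]
Take $d=\lceil AI^h\rceil$. The formula has $r^i$ gates at distance $i$ from the root,
and each of them computes a copy of $g_{h-i}$. By Lemma~\ref{lem:tail} and the
inequality $I^i\ge1+i(I-1)$,
\[
\sum_v\tau_v\le\sqrt2\sum_{i\ge0}r^ie^{-aAI^i/2}
\le\sqrt2\,e^{-aA/2}\sum_{i\ge0}\left(re^{-aA(I-1)/2}\right)^i.
\]
Choose $A=C\log(1/\eps)$, with $C$ sufficiently large in terms of $g$. The last sum
is then at most $2$, and Theorem~\ref{thm:gates} gives $\err_{2rd}(g_h)\le\eps$.
\end{proof}

\subsection{The Lower Bound}\label{sec:markov}

We reduce to one variable and apply a derivative bound, in the manner of Nisan and
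Szegedy \cite{NS94}. We need two classical results.

\begin{theorem}[\cite{Baz09,BGP12}]\label{thm:duality}
If $\err_k(f)\le\eps$, then there is a polynomial $P$ of degree at most $k$ with
$P\ge f$ on the cube and $\E[P(U)-f(U)]\le\eps$.
\end{theorem}

\begin{theorem}[\cite{Mar90}]\label{thm:markov}
A real polynomial $p$ of degree at most $k$ satisfies
$\max_{[-1,1]}|p'|\le k^2\max_{[-1,1]}|p|$.
\end{theorem}

\begin{proof}[Proof of the lower bound in Theorem~\ref{thm:recursive}]
We first show that $\Phi^{\circ h}$ drops quickly to the left of $1$. Fix $j$, and
set $t_0=aI^{-j}$ and $t_{i+1}=1-\Phi(1-t_i)$. Since $0\le\Phi''\le r^2$ on $[0,1]$,
\[
It_i\,(1-r^2t_i/2)\le t_{i+1}\le It_i.
\]
The upper bound gives $\sum_{i<j}t_i\le a/(I-1)=1/r^2$. The lower bound then gives
$t_j\ge a/2$. Also $\Phi(z)<z$ for $0<z<1$, so there is a $b$, depending only on $g$,
with $\Phi^{\circ b}(1-a/2)\le1/4$. Taking $j=h-b$, we obtain
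\[
\Phi^{\circ h}(\rho_0)\le1/4\qquad\text{for }h\ge b\text{ and }\rho_0=1-aI^{b-h}.
\]

Now suppose that $\err_k(g_h)\le1/4$, and take $P$ from Theorem~\ref{thm:duality}.
Define $p(\rho)=\sum_S\hat g_h(S)\hat P(S)\rho^{|S|}$, a polynomial of degree at
most $k$. For $\rho\in[-1,1]$, let $(U,U')$ be a pair of $\rho$-correlated uniform
strings. By~\eqref{eq:iterate},
\[
|p(\rho)-\Phi^{\circ h}(\rho)|=\big|\E\big[g_h(U)\,(P-g_h)(U')\big]\big|\le1/4.
\]
Thus $|p|\le5/4$ on $[-1,1]$, while $p(1)\ge3/4$ and $p(\rho_0)\le1/2$.
Theorem~\ref{thm:markov} gives $\frac54k^2\cdot aI^{b-h}\ge\frac14$, so
$k=\Omega_g(I^{h/2})$. The finitely many cases $h<b$ are absorbed into $c_g$,
because $K(g_h,1/4)\ge1$.
\end{proof}

\section{Further Work}

What is the exact exponent for recursive ternary majority? Our upper bound follows
the Fourier spectrum, and so measures approximation in $L_2$. Bounded independence
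only asks for one-sided approximation in $L_1$. We do not know whether that
difference allows a base smaller than $1.5$.

Is the logarithm in Theorem~\ref{thm:threshold} necessary? It is for branching
programs, but our example there computes the distance to a code, which a read-once
threshold formula seems unable to do. Finally, Theorem~\ref{thm:programs} leaves
open the case of widths far below $n$, where a program can no longer count its
inputs exactly and much less independence may suffice.

\appendix
\section{The Cut Norm of Threshold Formulas}

We use the following standard properties of $\gamma_2$ (see, e.g., \cite{LSS08}). It is
a norm, as one sees by taking direct sums of suitably rescaled factorizations. It
satisfies $\gamma_2(FG)\le\gamma_2(F)\gamma_2(G)$ for pointwise products, as one
sees by taking tensor products. Finally, $\gamma_2(F)\le1$ if $|F|\le1$ and $F$ depends
on only one of its arguments, or if $F(x,y)$ is the indicator of an equality
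$p(x)=q(y)$.

\begin{lemma}\label{lem:gt}
If the real function $p$ takes at most $2^{j-1}$ values, then the indicator of
$p(x)\ge q(y)$ has $\gamma_2$ norm at most $j$.
\end{lemma}

\begin{proof}
Number the values of $p$ from $0$ upward, in decreasing order of size. For each $y$,
the values that are at least $q(y)$ have numbers forming an interval $[0,T(y))$
with $T(y)\le2^{j-1}$. The binary expansion of $T(y)$ splits this interval into
dyadic intervals, at most one of each of the lengths $1,2,\dots,2^{j-1}$. For a fixed
length, the event that the number of $p(x)$ lies in the interval selected by $y$ is
an equality. So the indicator is a sum of $j$ functions of norm at most $1$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:cut}]
Order the leaves depth first, visiting the children of each gate in decreasing
order of their number of leaves. Let $F=(1+f)/2$. We show by induction that
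$\gamma_2(F)\le n^3$ across every cut of this order. This gives
$\gamma_2(f)\le2n^3+1\le3n^3$. The case $n=1$ is immediate.

Let the children of the root have $n_1\ge n_2\ge\cdots$ leaves. Given a cut, choose
$j$ so that all children before the $j$th lie to its left and all children after the
$j$th lie to its right. Let $F_j$ be the $0/1$ output of the $j$th child. Let $G_b$ be
the $0/1$ output of the root when $F_j$ is replaced by the constant $b$. Then
\[
F=G_0+F_j\,(G_1-G_0),
\]
and $\gamma_2(F_j)\le n_j^3$ by induction.

If $j=1$, then $G_0$ and $G_1$ depend only on the variables to the right of the cut.
Hence $\gamma_2(F)\le1+n_1^3\le1+(n-1)^3\le n^3$.

If $j\ge2$, the weighted sum of the first $j-1$ children takes at most $2^{j-1}$
values. By Lemma~\ref{lem:gt}, $\gamma_2(G_b)\le j$ for $b=0,1$. Since $n_j\le n/j$,
\[
\gamma_2(F)\le j+2j\,n_j^3\le n+\frac{2n^3}{j^2}\le n+\frac{n^3}{2}\le n^3.\qedhere
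\]
\end{proof}

\end{document}```
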